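\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\orb}{\mathcal O}
\newcommand{\bun}{\mathcal B}
\newcommand{\corb}{\overline{\mathcal O}}
\newcommand{\cbun}{\overline{\mathcal B}}
\newcommand{\coal}{\mathcal C}
\newcommand{\dg}{\rightsquigarrow}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title{On bundles of real matrix pencils and of real representations of tame quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

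\begin{abstract}
The real bundle of a real matrix pencil consists of the real pencils that share its real Kronecker canonical form, apart from the values of the eigenvalues. Over the complex field, De Ter\'an and Dopico proved that the inclusion between bundle closures is governed by coalescence of eigenvalues and three majorizations. Over the real field this description fails, even for bundles without eigenvalues. We characterize the inclusion between real bundle closures, and between real orbit closures. Exactly one more condition is needed, and it concerns the parity of the sum of the right minimal indices. We prove this for the representations of every tame quiver, pencils being the case of the Kronecker quiver. This requires a new, multivalued coalescence rule at the exceptional points, which we give explicitly. We also determine the limit of the orbits along any prescribed convergent sequence of eigenvalues, and we prove that real bundles are open in their closure, whose remaining part is a finite union of bundles of smaller dimension.
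\end{abstract}

\noindent{\bf Keywords}. Real matrix pencil, tame quiver, strict equivalence, Kronecker canonical form, orbit, bundle, closure, majorization.

\noindent{\bf AMS Subject Classification}. 15A21, 15A22, 16G20, 14P10.

\section{Introduction}

Two matrix pencils lie in the same orbit under strict equivalence when they have the same Kronecker canonical form (KCF). Since eigenvalues move under perturbation, it is often better to work with {\em bundles}, which go back to Arnold \cite{arnold}. In a bundle the block sizes are fixed and the distinct eigenvalues are free. A pencil $M$ lies in the closure of the bundle of $L$ when arbitrarily small perturbations give $M$ the block structure of $L$.

For complex pencils the theory is complete. Orbit closures are described by three majorizations \cite{pokrzywa,dehoyos,bongartz96}, and the covering relations were obtained in \cite{eek}. De Ter\'an and Dopico \cite{dd} proved that $\cbun(M)\subseteq\cbun(L)$ if and only if $M$ lies in the orbit closure of a pencil $\psi_c(L)$ obtained by coalescing eigenvalues of $L$, and they deduced that bundles are open in their closure. With Koval and Pagacz \cite{ddkp}, they showed that the bundles in the boundary have smaller dimension, and extended these results to complex matrix polynomials.

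Real data, however, are usually subject to real perturbations. Real bundles of matrices are considered in \cite{ddreal}, where the generic ones are found. For pencils, the real problem is not the restriction of the complex one. Let
\begin{equation}\label{ex}
L=\begin{bmatrix}\la&1&0\\0&0&\la\\0&0&1\end{bmatrix},\qquad
M=\begin{bmatrix}\la&1&0\\-1&\la&0\\0&0&0\end{bmatrix}.
\end{equation}
The pencil $L$ has no eigenvalues, so its bundle is its orbit. The majorizations show that $M$ is a limit of complex pencils strictly equivalent to $L$. It is not a limit of real ones. Indeed, the adjugate of such a real pencil is $u(\la)v(\la)^\top$, with $u,v$ real of degree $1$. Its entries therefore have nonnegative discriminant, whereas $\la^2+1$ is an entry of the adjugate of $M$.

Pencils are the representations of the Kronecker quiver. A canonical form of the same kind exists for all {\em tame} (extended Dynkin) quivers \cite{dr}. These also cover matrices under similarity, contragredient pairs, periodic pencils and quadruples of subspaces. Their complex orbit closures were determined by Bongartz \cite{bongartz95} and Zwara \cite{zwara}. Their complex bundles are the {\em decomposition classes} of Bongartz and Dudek \cite{bd}; see also \cite{hubery}. The behaviour of module degenerations under field extensions is studied in \cite{nornes}. We know of no earlier answer to the following questions, even for pencils.
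\begin{enumerate}
\item[Q1.] When is one real orbit closure included in another?
\item[Q2.] When is one real bundle closure included in another?
\item[Q3.] Is a real bundle open in its closure, and is this closure a union of bundles?
\end{enumerate}

We answer them for every tame quiver. For pencils (Theorem \ref{pencil_th}), the criterion of \cite{dd} must be supplemented as follows: {\em if $L$ and $M$ have the same rank and their sums of right minimal indices have different parity, then $M$ must have more real eigenvalues than $\psi_c(L)$}. There is no other obstruction. Our results on bundles hold over $\CC$ with this condition dropped, so they contain the characterization in \cite{dd}.

Section \ref{notation_sec} contains the definitions and some basic results. Sections \ref{orbit_sec}, \ref{inclusion_sec} and \ref{open_sec} answer Q1, Q2 and Q3, respectively, the main result being Theorem \ref{main_th}. Section \ref{conclusion_sec} discusses possible extensions.

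\section{Basic definitions and notation}\label{notation_sec}

The field $\FF$ is $\RR$ or $\CC$, and $\overline\CC=\CC\cup\{\infty\}$, where $\infty$ counts as real. Closures are taken in the standard topology. For non-increasing lists, $u\prec v$ means that each partial sum of $u$ is at most the corresponding one of $v$. Lists are added termwise, and their union is taken with repetitions. Conjugation of partitions exchanges these two operations.

We fix an extended Dynkin quiver $Q$ without oriented cycles; oriented cycles are treated in Section \ref{cycle_sec}. A {\em representation} $X$ with dimension vector $\dim X=(d_i)$ has a $d_j\times d_i$ matrix $X_\alpha$ for each arrow $\alpha:i\to j$. Its orbit $\orb_\FF(X)$ is obtained by changing bases over $\FF$ at the vertices. Representations, subrepresentations and maps are complex unless they are called real. The spaces ${\rm Hom}(X,Y)$ and ${\rm Ext}^1(X,Y)$ are the kernel and the cokernel of
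\begin{equation}\label{system}
(g_i)_i\longmapsto(g_jX_\alpha-Y_\alpha g_i)_{\alpha:i\to j}.
\end{equation}
Their dimensions, $[X,Y]$ and $[X,Y]^1$, are upper semicontinuous in $(X,Y)$, and $\langle X,Y\rangle:=[X,Y]-[X,Y]^1$ is a bilinear function of the dimension vectors. We call $X$ {\em rigid} if $[X,X]^1=0$, that is, if its complex orbit is Zariski open.

A nonempty Zariski open subset of a vector space defined over $\RR$ contains a real point. Hence rigid representations have real forms, and real representations that are isomorphic over $\CC$ are isomorphic over $\RR$.

\subsection{The canonical form, orbits and bundles}

We use the following standard facts; see \cite{dr}, \cite[\S3.6]{ringel} and \cite[\S\S7--9]{cb}. Indecomposable representations are called {\em blocks}.

\begin{enumerate}
\item[(K1)] Let $\delta$ be the least positive integer vector with $\langle\delta,\delta\rangle=0$. The {\em defect} of $X$ is $\partial X:=\langle\delta,X\rangle=-\langle X,\delta\rangle$. Blocks of negative, zero and positive defect, and their direct sums, are called {\em preprojective}, {\em regular} and {\em preinjective}. Accordingly, $X=P_X\oplus R_X\oplus I_X$. If $P,R,I$ are of these three kinds, then
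$$[R\oplus I,P]=[I,R]=0,\qquad [P,R\oplus I]^1=[R,I]^1=0.$$
Non-regular blocks are rigid.

\item[(K2)] Regular representations are closed under kernels, cokernels and extensions. They split into {\em tubes}, with no maps or extensions between different tubes. A tube is equivalent to the category of nilpotent representations of an oriented cycle of some length $p$, and $p=1$ for all but at most three tubes. Its simple objects $S_a$, $a\in\ZZ/p$, satisfy $\sum_a\dim S_a=\delta$, and $[S_a,S_b]^1$ is $1$ if $a=b+1$ and $0$ otherwise. Its blocks are the uniserial objects $S_a[\ell]$, with factors $S_a,\dots,S_{a+\ell-1}$ from the socle upwards. We put $S_a[0]=0$. The Auslander--Reiten functor $\tau^{-1}$ is defined over $\RR$, is exact on representations without preinjective summands, and takes $S_a[\ell]$ to $S_{a+1}[\ell]$.

\item[(K3)] There are preprojective blocks $A,B$ with $[A,A]=[B,B]=1$, $[A,B]=2$ and $[B,A]^1=0$, such that every nonzero map $A\to B$ is injective and its cokernel is a regular block of dimension $\delta$. This gives a bijection between the lines of ${\rm Hom}(A,B)$ and the tubes.
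\end{enumerate}

We take $A,B$ real, choose a real basis $\theta_0,\theta_1$ of ${\rm Hom}(A,B)$, and label by $\mu\in\overline\CC$ the tube of $\coker(\theta_0-\mu\theta_1)$, or of $\coker\theta_1$ if $\mu=\infty$. Another real basis changes the labels by a real M\"obius transformation, so any finitely many labels may be assumed finite. Complex conjugation takes the tube $\mu$ to the tube $\bar\mu$.

The point $\mu$ is {\em exceptional} if $p>1$, and {\em ordinary} otherwise. Exceptional points are real, because their $S_a$ are rigid. All blocks in a real tube have real forms, being iterated nonsplit extensions of real simple objects.

The blocks at an ordinary point $z$ are denoted by $H_z[k]$, with $H_z=H_z[1]$. The numbers $k$ for which they occur in $X$ form the Segre characteristic $s(z,X)$, whose conjugate is the Weyr characteristic $W(z,X)$. The ordinary points with $s(z,X)\ne0$ are the {\em eigenvalues} of $X$, and they form the set $\Lambda(X)$. An eigenvalue is {\em simple} if $s(z,X)=(1)$.

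We write $X=X_d\oplus X_o$, where the {\em ordinary} part $X_o$ collects the blocks $H_z[k]$ and the {\em discrete} part $X_d$ collects the rest. There are finitely many discrete orbits of each dimension vector. A representation has a real form if and only if $s(z,X)=s(\bar z,X)$ for all $z$. We also need two invariants:
\begin{itemize}
\item the number $\rho(X):=\partial I_X$;
\item the formal sum $\chi(X)$ of the simple regular factors of $R_X$, with multiplicities.
\end{itemize}

For pencils, $I_X$ and $P_X$ consist of the right and the left singular blocks of the KCF. All points are ordinary, and $H_z[k]$ is a Jordan block. Moreover, $\rho(X)$ is the number of right minimal indices, and $\chi(X)$ lists the eigenvalues with their algebraic multiplicities.

Let $L$ be a representation over $\FF$. We denote by $\Psi_\FF(L)$ the compact space of maps $\Lambda(L)\to\overline\CC$, required to commute with conjugation if $\FF=\RR$. The one-to-one maps with ordinary values form a dense subset $\Phi_\FF(L)$. For $\varphi\in\Phi_\FF(L)$, we obtain $\varphi(L)$ by replacing each block $H_z[k]$ with $H_{\varphi(z)}[k]$. The {\em bundle} of $L$ is
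$$\bun_\FF(L):=\bigcup_{\varphi\in\Phi_\FF(L)}\orb_\FF(\varphi(L)).$$

\subsection{Coalescence of eigenvalues}

\begin{definition}\label{coal_def}
Let $\psi\in\Psi_\FF(L)$. For a point $\mu\in\overline\CC$, with simple objects $S_a$, $a\in\ZZ/p$, put
$$\sigma=\sigma(\mu):=\sum_{\psi(z)=\mu}s(z,L),$$
and let $\alpha^a$ be the partition formed by the lengths $\ell$ of the blocks $S_a[\ell]$ of $L_d$. Distribute the parts of $\sigma$ among $p$ possibly empty partitions, $\sigma=\bigcup_a\sigma^a$, and set
$$N_\mu:=\bigoplus_{a\in\ZZ/p}\ \bigoplus_{t\ge1}S_a[\alpha^a_t+p\,\sigma^a_t].$$
The finite set $\coal_\psi(L)$ of {\em coalescences} of $L$ consists of the representations $N=P_L\oplus\bigoplus_\mu N_\mu\oplus I_L$ given by all such distributions.
\end{definition}

All $N\in\coal_\psi(L)$ are defined over $\FF$, have the dimension vector of $L$, and share the same $\chi(N)$. At an ordinary point the rule says that $W(\mu,N)=\bigcup_{\psi(z)=\mu}W(z,L)$. So for pencils the only coalescence is the pencil $\psi_c(L)$ of \cite{dd}.

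\begin{example}
Let $\mu$ have $p=2$, let $L=S_0[1]\oplus H_z\oplus H_z$, and let $\psi(z)=\mu$. The coalescences are $S_0[3]\oplus S_0[2]$, $S_0[3]\oplus S_1[2]$ and $S_0[1]\oplus S_1[2]\oplus S_1[2]$.
\end{example}

\subsection{Some basic results}

\begin{theorem}[Bongartz \cite{bongartz95}, Zwara \cite{zwara}]\label{bz_th}
If $\dim N=\dim M$, the following are equivalent: {\rm(i)} $M\in\corb_\CC(N)$; {\rm(ii)} $[X,N]\le[X,M]$ for all $X$; {\rm(iii)} $[N,X]\le[M,X]$ for all $X$. We then write $N\le M$. If $N\le M$ and $N\not\cong M$, there is a nonsplit exact sequence $0\to U\to M'\to V\to0$ with $N\le M'$ and $M\cong U\oplus V$.
\end{theorem}

The inequality in (ii) is automatic if $[X,N]^1=0$, since then $[X,N]=\langle X,M\rangle$. Likewise, the one in (iii) is automatic if $[N,X]^1=0$. If $N\le M$ and $N\not\cong M$, then $[N,N]<[M,M]$, because the orbit of $M$ has smaller dimension.

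For real $N,M$ we write $N\dg M$ if $M\in\corb_\RR(N)$. This relation is transitive, respects direct sums, and implies $N\le M$. An exact sequence $0\to U\to Z\to V\to0$ gives $Z\le U\oplus V$, by scaling the off-diagonal blocks, and it gives $Z\dg U\oplus V$ if it is real. Transposing all matrices reverses the arrows of $Q$, preserves both relations, and exchanges preprojective and preinjective representations. This is what we mean by {\em duality}.

\begin{lemma}\label{order_lem}
Let $\dim N=\dim M$ and $h=\rho(M)-\rho(N)$. Then $N\le M$ if and only if
\begin{enumerate}[\rm(a)]
\item $[X,N]\le[X,M]$ for all discrete $X$, and
\item $W(z,N)\prec W(z,M)+(h,h,\dots)$ for all ordinary $z$.
\end{enumerate}
Condition {\rm(a)} involves $N_o$ and $M_o$ only through their dimensions, and {\rm(b)} implies $h\geq0$.
\end{lemma}
\begin{proof}
We have $[H_z[k],N]=k\rho(N)+\sum_{t\le k}W_t(z,N)$. For a discrete block $X$, the number $[X,N_o]$ is $\langle X,N_o\rangle$ if $X$ is preprojective and $0$ otherwise.
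\end{proof}

\begin{lemma}\label{defect_lem}
\begin{enumerate}[\rm(a)]
\item If $X\subseteq M$, then $\partial X\le\rho(M)$. If equality holds, then $I_M\subseteq X\subseteq I_M\oplus R_M$ and $X/I_M$ is regular.
\item If $N\le M$ and both are regular, then $\chi(N)=\chi(M)$.
\item If $R$ is real and regular, and $\chi(R)$ contains every simple object of some real tube, then $R$ has a real regular quotient of dimension $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The representation $X$ is filtered by $X\cap I_M$, a subrepresentation of $R_M$ and one of $P_M$. By (K1), $I_M/(X\cap I_M)$ is preinjective, the second piece has no preinjective summand, and the third is preprojective. Now add the defects.

(b) The multiplicity of $S_j$ in a regular $X$ is $[S_{j-\ell+1}[\ell],X]$ for large $\ell$. So $\chi(N)\le\chi(M)$, and the dimensions agree.

(c) Among the direct sums of regular quotients of the blocks of $R$ in that tube, take a shortest one containing every $S_a$. If some $S_a$ occurred twice, we could follow both occurrences downwards until one of them reaches the socle of its block. That socle would be a repeated factor and could be factored out. So each $S_a$ occurs once.
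\end{proof}

For an $m\times m$ matrix $T$, let
$$H(T):=\coker(\theta_0\otimes I_m-\theta_1\otimes T:A^m\to B^m).$$
Triangularizing $T$ shows that this map is injective. Hence $H(T)$ is locally given by matrices that are regular functions of $T$, which can be chosen real for real $T$. The construction respects similarity and direct sums. By (K3), every endomorphism of $H(T)$ lifts to $B^m$ and $A^m$, and is therefore induced by a matrix commuting with $T$. So if $T$ is a Jordan block with eigenvalue $z$, then $H(T)$ is indecomposable. It is filtered by $m$ copies of $H(z)$, so it is $S_a[mp]$ when $H(z)=S_a[p]$.

\begin{lemma}\label{deform_lem}
Let $S_a[\ell]$, $\ell\ge0$, lie in the tube $\mu$, with $\ell=0$ if $\mu$ is ordinary. For each $n$, let $z_{1,n},\dots,z_{q,n}$ be distinct ordinary points, all tending to $\mu$ as $n\to\infty$. Let $m=m_1+\dots+m_q$, with $m_i\ge0$. Then $S_a[\ell+mp]$ is a limit of representations
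$$V_n\cong S_a[\ell]\oplus\bigoplus_iH_{z_{i,n}}[m_i].$$
If $\mu$ is real and the right-hand sides have real forms, the $V_n$ can be taken real.
\end{lemma}
\begin{proof}
Assume $\mu$ finite. Applying a power of $\tau^{-1}$ to $A,B,\theta_0,\theta_1$, we may assume that $H(\mu)=S_a[p]$. Let $T_n$ and $T$ be the companion matrices of $\prod_i(x-z_{i,n})^{m_i}$ and $(x-\mu)^m$. Write $S_a[\ell+mp]$ in block triangular form, with diagonal blocks $H(T)\cong S_a[mp]$ and $S_a[\ell]$, and replace $H(T)$ with $H(T_n)$. The resulting extension splits, because its two ends lie in different tubes.
\end{proof}

\section{A characterization for the inclusion of real orbit closures}\label{orbit_sec}

For a pair $(N,M)$ of real representations we write $h=\rho(M)-\rho(N)$. The obstruction seen in \eqref{ex} has the following general form.
\begin{enumerate}
\item[(P)] If $h=0$, there is a {\em real} regular representation $Y$ such that
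$$\dim Y=\dim I_N-\dim I_M\qquad\text{and}\qquad\chi(N)+\chi(Y)\le\chi(M).$$
\end{enumerate}
We show in Theorem \ref{orbit_th} that it is the only one. We first treat the case where $M$ has only real eigenvalues, then the case where $I_N$ or $P_N$ vanishes, and finally we reduce the general case to these.

\begin{lemma}\label{flag_lem}
Let real representations $M_n\cong P\oplus R_n\oplus I$ converge to $M$, with $P$ preprojective, $R_n$ regular and $I$ preinjective. Then $M$ has real subrepresentations $F_1\subseteq F_2$ such that, along a subsequence, $F_1$, $F_2$, $F_2/F_1$, $M/F_1$ and $M/F_2$ are limits of representations isomorphic to $I$, $R_n\oplus I$, $R_n$, $P\oplus R_n$ and $P$, respectively.

If $\rho(M)=\partial I$, then $F_1/I_M$, $F_2/F_1$ and $(I_M\oplus R_M)/F_2$ are defined and regular, and their invariants $\chi$ add up to $\chi(M)$.
\end{lemma}
\begin{proof}
Bring $M_n$ to block triangular form by orthonormal bases adapted to $I\subseteq R_n\oplus I$, and pass to a subsequence along which these bases converge. For the last claim, apply Lemma \ref{defect_lem}(a) to $F_1$ and $F_2$.
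\end{proof}

The next lemma rests on the generic quotient argument of \cite{bongartz96}.

\begin{lemma}\label{rigid_lem}
Let $U,V,Z$ be real, with $U$ rigid and preprojective, $V$ rigid and preinjective, and $Z\le U\oplus V$. Then there is a real exact sequence $0\to U\to Z\to V\to0$.
\end{lemma}
\begin{proof}
As $[U,U\oplus V]^1=0$, the system \eqref{system} defining ${\rm Hom}(U,X)$ has full row rank for $X$ near $U\oplus V$. So the inclusion of $U$ deforms to an injection $U\to X$. Its cokernel is near $V$, hence isomorphic to $V$. We may take $X\cong Z$. Thus the injections with cokernel $V$ form a nonempty subset of ${\rm Hom}(U,Z)$. This subset is Zariski open because $V$ is rigid, so it has a real point.
\end{proof}

\begin{lemma}\label{absorb_lem}
Let $C$ be real and ordinary, with simple eigenvalues.
\begin{enumerate}[\rm(a)]
\item If $I\ne0$ is real and preinjective, then $I'\dg I\oplus C$ for some real preinjective $I'$. The dual statement holds for preprojective representations.
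\item Let $C^\flat$ be ordinary, with simple real eigenvalues and $\dim C^\flat=\dim C$. If $C^\flat$ has a subrepresentation whose dimension vector $e$ is not an odd multiple of $\delta$, then $C$ has a real subrepresentation of dimension $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By induction we may assume that $C$ is $H_x$ with $x$ real, or $H_z\oplus H_{\bar z}$. Since $\langle I,C\rangle<0$, there is a real nonsplit sequence $0\to C\to I'\to I\to0$, and $P_{I'}=0$ by (K1). The induced map $C\to R_{I'}$ is onto, since its cokernel is a regular quotient of $I$. Its kernel is real and regular, so it is $0$ or $C$. In the first case the sequence would split. Hence $R_{I'}=0$.

(b) If $\partial e=0$, the subrepresentation is regular, so $e$ is an even multiple of $\delta$ and the claim is clear. Otherwise, the subrepresentation is the sum of a nonzero preprojective representation and some blocks of $C^\flat$. The quotient is the sum of a nonzero preprojective representation's dual counterpart, namely a nonzero preinjective one, and some blocks of $C^\flat$. By (a), there are a preprojective $P'$ of dimension $e$ and a preinjective $I'$ of dimension $\dim C-e$.

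Choose $U\le P'$ with $[U,U]$ least. It is preprojective by Theorem \ref{bz_th}(ii). Its blocks are rigid and, by minimality, have no extensions between them. So $U$ is rigid. Dually, there is a rigid preinjective $V\le I'$. Take both real. For a discrete block $X$, either $[X,C]$ or $[X,C]^1$ is zero, and moreover $\rho(V)\ge1$. So $C\le U\oplus V$ by Lemma \ref{order_lem}, and Lemma \ref{rigid_lem} applies.
\end{proof}

Let $N^{(g)}$ be the ordinary representation obtained from $N_o$ by deleting the $g$ largest blocks of each eigenvalue. Then $W_t(z,N^{(g)})=\max\{W_t(z,N)-g,0\}$. By Lemma \ref{order_lem}, for any complex $N,M$,
\begin{equation}\label{trunc}
N\le M\quad\Longrightarrow\quad W(z,N^{(\rho(M)-\rho(N))})\prec W(z,M)\quad\text{for all ordinary }z.
\end{equation}
We call a real pair $(N,M)$ {\em reduced} if $N\le M$, the eigenvalues of $M$ are simple, and none of them is an eigenvalue of $N$. In that case $N$ has at most $h$ blocks for each eigenvalue.

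\begin{lemma}\label{reduce_lem}
Let $N\le M$ be real, and write $N=N'\oplus K$ with $K=N^{(h)}$. There are reduced pairs $(N',M_n)$ such that $N\dg M$ whenever $N'\dg M_n$ for all $n$. They satisfy {\rm(P)} if $(N,M)$ does.
\end{lemma}
\begin{proof}
Write $K\cong H(T_K)$ and $M_o\cong H(T_M)$ with real matrices. By \eqref{trunc}, the characteristic polynomial of $T_M$ is that of $T_K$ times a real polynomial $g$. Choose real monic $g_n\to g$ of the same degree, whose roots are simple, ordinary and outside $\Lambda(N)$, and with as many real roots as $g$ has, counted with multiplicity.

In the rational canonical form of $T_K$, multiply the largest invariant polynomial by $g_n$, or by $g$. This gives matrices $T_n\to T$, with $H(T_n)\cong K\oplus C_n$, where the eigenvalues of $C_n$ are the roots of $g_n$. The list $W(z,H(T))$ is $W(z,K)$ followed by ones, and it has the same sum as $W(z,M)$. Hence it is majorized by $W(z,M)$.

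It follows that $T_M$ is a limit of real matrices similar to $T$. Indeed, the elementary steps of the dominance order are realized by the exact sequences
$$0\to\RR[x]/(q^b)\to\RR[x]/(q^{a+1})\oplus\RR[x]/(q^{b-1})\to\RR[x]/(q^a)\to0,$$
with $q$ irreducible and $a\ge b\ge1$.

Put $M_n=M_d\oplus C_n$. Then $(N',M_n)$ is reduced, by Lemma \ref{order_lem}. If $N'\dg M_n$ for all $n$, then $N\dg M_d\oplus H(T_n)$, so $N\dg M_d\oplus H(T)\dg M$. Finally, let $h=0$. Then $\chi(M)-\chi(N)$ and $\chi(M_n)-\chi(N')$ have the same exceptional part, and the same numbers of real and of nonreal ordinary terms. So (P) is preserved.
\end{proof}

\begin{lemma}\label{split_lem}
If $(N,M)$ is reduced and all eigenvalues of $M$ are real, then $N\dg M$.
\end{lemma}
\begin{proof}
We use induction on $(h,[M,M])$, ordered lexicographically. Assume that $N\not\cong M$ and take the sequence in Theorem \ref{bz_th}. Its class has a nonzero component between some block $U$ of the left end and some block $V$ of the right end. Let
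\begin{equation}\label{uzv}
0\to U\to Z\to V\to0
\end{equation}
represent this component, and write $M\cong U\oplus V\oplus X$. The representation $M'$ is filtered by $Z$ and the remaining summands of the two ends, so $N\le Z\oplus X$. We may take $U,V,X$ real, since $M$ has only real eigenvalues.

{\em Case 1: $U$ is preprojective and $V$ is preinjective.} The kernel of $I_Z\to V$ is preprojective. So Lemma \ref{defect_lem}(a) gives $\rho(Z)\le\partial V$, and equality would make this map an isomorphism and split \eqref{uzv}. Thus $g:=\partial V-\rho(Z)\ge1$.

Put $h'=h-g=\rho(Z\oplus X)-\rho(N)\ge0$, and write $N=N'\oplus K$ with $K=N^{(h')}$. Since $X$ and $N$ have no common eigenvalue, \eqref{trunc} gives $\dim K\le\dim Z_o$. Choose an ordinary $C$ of dimension $\dim Z_o-\dim K$, with simple real eigenvalues outside $\Lambda(N)\cup\Lambda(X)$.

The representation $Z_d\oplus K\oplus C$ is real and has at most $g$ blocks for each eigenvalue. By Lemmas \ref{order_lem} and \ref{rigid_lem}, $Z_d\oplus K\oplus C\dg U\oplus V$. By Lemma \ref{order_lem} again, the pair $(N',Z_d\oplus C\oplus X)$ is reduced. Since $h'<h$, induction gives
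$$N\dg Z_d\oplus K\oplus C\oplus X\dg M.$$

{\em Case 2: otherwise.} As $[V,U]^1\ne0$, either neither of $U,V$ is preinjective, or neither is preprojective. By duality, assume the former. Then either $U$ is preprojective, or $U,V$ lie in one tube. That tube is exceptional, because the eigenvalues of $M$ are simple.

In both cases $[H_z,U]=0$ for all ordinary $z$. A subrepresentation $H_z$ of $Z$ would therefore map nontrivially to $V$, forcing $V\cong H_z$ and splitting \eqref{uzv}. So $Z$ is discrete, and we take it real.

If $U$ is preprojective, it is rigid, so the surjections $Z\to V$ with kernel isomorphic to $U$ form a Zariski open set. If $U,V$ lie in one tube, so does the cokernel $V'$ of any injection $U\to Z$. Then $V'\cong V$ if and only if $[S_a,V']\le[S_a,V]$ for all $a$, which is again an open condition. In either case \eqref{uzv} can be chosen real, so $Z\oplus X\dg M$. The pair $(N,Z\oplus X)$ is reduced and precedes $(N,M)$ in the induction.
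\end{proof}

\begin{lemma}\label{oneside_lem}
Let $N\le M$ be real. If $I_N=0$ or $P_N=0$, then $N\dg M$.
\end{lemma}
\begin{proof}
By duality and Lemma \ref{reduce_lem}, we may assume that $I_N=0$ and that the pair is reduced. Put $C=M_o$.

Suppose that $h>0$. Then $I_M\ne0$. Using Lemma \ref{absorb_lem}(a), replace $I_M\oplus C$ with a preinjective representation, to obtain a discrete $M'\dg M$. If a block $X$ is preinjective or lies in a tube of $C$, then $[N,X]^1=0$. For any other block, $[M',X]=[M,X]$. Hence $N\le M'$, and Lemma \ref{split_lem} applies.

Suppose now that $h=0$. Then $N$ is discrete and $I_M=0$. Assume that $\infty\notin\Lambda(C)$. Consider the map that applies a change of bases to a block upper triangular representation with diagonal blocks of the dimensions of $M_d$ and $C$. At the identity and $M_d\oplus C$, its differential has cokernel ${\rm Ext}^1(M_d,C)=0$, so it is a submersion there. Since $M\in\corb_\CC(N)$, we get exact sequences
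$$0\to K_n\to N\to C_n\to0,\qquad K_n\to M_d,\quad C_n\to C.$$
For large $n$, we have $[S,C_n]=0$ for every simple object $S$ at $\infty$ or at an exceptional point. Thus $C_n\cong H(T_n)$, where $T_n$ has ordinary eigenvalues. All subrepresentations of $N$ are discrete, so they fall into finitely many isomorphism classes. Hence $K_n\le M_d$ for large $n$.

Consider the pairs $(T,g)$, where $T$ is a matrix of the size of $T_n$ with ordinary eigenvalues, and $g\in{\rm Hom}(N,H(T))$. They form a vector bundle, because $[N,H(T)]^1=0$. Those with $g$ surjective and $\ker g\le M_d$ form a nonempty subset. This subset is Zariski open: the kernel must only avoid the orbit closures of the finitely many discrete $K\not\le M_d$.

The projection of this subset is a nonempty Zariski open set of matrices $T$, and so it contains a dense subset of the real matrices. For such a real $T$ we can choose $g$ real. Lemma \ref{split_lem} then gives
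$$N\dg\ker g\oplus H(T)\dg M_d\oplus H(T).$$
Finally, let $T$ tend to a real $T_0$ with $H(T_0)\cong C$.
\end{proof}

\begin{theorem}\label{orbit_th}{\rm(Inclusion between real orbit closures).}
Let $N,M$ be real representations of $Q$ with the same dimension vector. Then $M\in\corb_\RR(N)$ if and only if $N\le M$ and {\rm(P)} holds.
\end{theorem}
\begin{proof}
Let $N\dg M$ and $h=0$. In Lemma \ref{flag_lem} we have $\chi(F_2/F_1)=\chi(N)$, by Lemma \ref{defect_lem}(b). So (P) holds with $Y=F_1/I_M$.

For the converse we may assume, by Lemma \ref{reduce_lem}, that $(N,M)$ is reduced. Write $M=M_0\oplus C$, where $C$ collects the blocks with nonreal eigenvalues, say $2c$ of them. Let $C^\flat$ be a sum of $2c$ blocks $H_x$, with distinct real $x\notin\Lambda(N)\cup\Lambda(M)$, and put $M^\flat=M_0\oplus C^\flat$. By Lemmas \ref{order_lem} and \ref{split_lem}, $N\dg M^\flat$. Set $N'=P_N\oplus R_N$. Lemma \ref{flag_lem} gives real subrepresentations $F_1\subseteq F_2$ of $M^\flat$ with
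\begin{gather*}
I_N\le F_1,\qquad N'\le M^\flat/F_1,\qquad R_N\le F_2/F_1,\\
R_N\oplus I_N\le F_2,\qquad P_N\le M^\flat/F_2.
\end{gather*}
These conditions on the flag are closed, and they are invariant under the automorphisms ${\rm id}\oplus t\cdot{\rm id}$ of $M_0\oplus C^\flat$. Letting $t\to0$, we may assume that each $F_i$ is the sum of its intersections with $M_0$ and $C^\flat$. In particular, $F_1=Y_1\oplus C_1$.

{\em Step 1: a sufficient condition.} Let $\mathcal X$ be the class of blocks that are preprojective, or lie at an exceptional point, or lie at an eigenvalue of $N$. Call a real $Y'\subseteq M_0$ {\em good} if
$$[X,I_N]\le[X,Y']\ \text{ for preinjective }X,\qquad[N',X]\le[M_0/Y',X]\ \text{ for }X\in\mathcal X.$$
Preinjective representations have no nonzero maps to $C^\flat$, and $C^\flat$ has none to the members of $\mathcal X$. Hence $Y_1$ is good.

We claim that it suffices to find a good $Y'$ such that $e:=\dim I_N-\dim Y'$ is the dimension of a subrepresentation of $C^\flat$ and is not an odd multiple of $\delta$. Indeed, Lemma \ref{absorb_lem}(b) then gives a real $D\subseteq C$ of dimension $e$. We have $I_N\le Y'\oplus D$ and $N'\le M/(Y'\oplus D)$, because the inequalities not covered by goodness are automatic. By Lemma \ref{oneside_lem}, both relations hold with $\dg$.

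Now write $M$ in the corresponding block triangular form. An arbitrarily small real perturbation turns its diagonal blocks into copies of $I_N$ and $N'$. The result is isomorphic to $N$, since $[N',I_N]^1=0$. This proves the claim.

{\em Step 2: changing the parity.} The choice $Y'=Y_1$ works unless $C_1$ is the sum of an odd number $j$ of blocks of $C^\flat$. In that case $0<j<2c$. Let $H_x$ be a block of $C^\flat$ inside $C_1$, and $H_y$ one outside it. There are two ways to proceed.
\begin{enumerate}[(A)]
\item Suppose there is a nonzero real map $g:H_x\to M_0/Y_1$. Let $Y'$ be the preimage of $\im g$ in $M_0$. It is good, since $Y'\supseteq Y_1$ and $[H_x,X]=0$ for $X\in\mathcal X$. Here $e=(j-1)\delta+\dim\ker g$.
\item Suppose there is a nonzero real map $g:Y_1\to H_y$, or a real surjection $g$ of $Y_1$ onto a regular representation of dimension $\delta$. Let $Y'=\ker g$. It is good, since $Y'\subseteq Y_1$ and preinjective representations have no nonzero maps to regular ones. Here $e=j\delta+\dim\im g$.
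\end{enumerate}
In both cases $e$ is as required in Step 1.

{\em Step 3: the remaining case.} Suppose that neither (A) nor (B) applies. Then $M_0/Y_1$ has no preinjective summand, so $I_M\subseteq Y_1$. Also, $Y_1$ has no preprojective summand. Hence $\rho(M)=\partial Y_1=\rho(N)$, that is, $h=0$.

By Lemma \ref{defect_lem}(a), we can write
$$F_1/I_M=R_1\oplus C_1,\qquad(I_M\oplus R_{M^\flat})/F_2=R_3\oplus C_3,$$
with regular $R_1,R_3$ coming from $M_0$ and $C_1,C_3$ from $C^\flat$. Moreover, $F_2/F_1$ is regular, and $\chi(F_2/F_1)=\chi(N)$ by Lemma \ref{defect_lem}(b). Therefore
$$\chi(M_0)=\chi(R_1)+\chi(N)+\chi(R_3),\qquad\dim C_3=(2c-j)\delta.$$
Let $Y$ be given by (P), so that $\dim Y=\dim R_1+j\delta$. Since $Y$ is real, $\chi(Y)$ consists of an even number of terms of $\chi(C)$ and a part $\chi^*\le\chi(R_1)+\chi(R_3)$. Hence $\xi:=\chi^*-\chi(R_1)$ has as its dimension an odd multiple of $\delta$. In particular, $\xi\ne0$.

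Let $\xi_a$ be the coefficients of $\xi$ in one tube. Then $\xi_a-\xi_{a-1}=\langle S_a,\dim\xi\rangle=0$. So on some tube, necessarily a real one, the coefficients equal a nonzero constant. If it were negative, $\chi(R_1)$ would contain every simple object of that tube, and (B) would apply by Lemma \ref{defect_lem}(c). So it is positive, and $\chi(R_3)\geq\xi$ contains every simple object of the tube.

Now transpose. The conditions on the flag are self-dual, and the transposes of $R_3,C_3$ take the places of $R_1,C_1$. As $2c-j$ is odd, (B) applies to the transposed pair. Thus $N^\top\dg M^\top$, and so $N\dg M$.
\end{proof}

\section{A characterization for the inclusion of bundle closures}\label{inclusion_sec}

We first solve a combinatorial problem inside one tube. For integers $i\le j$, put $U(i,j):=S_{i+1}[j-i]$. Counting the possible images of a map gives
\begin{equation}\label{count}
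[U(i,j),S_a[\ell]]=\#\{n\equiv a\ ({\rm mod}\ p):\ i<n\le j,\ j-n<\ell\}.
\end{equation}
A {\em segment} is a pair $(a,\ell)$, with {\em socle} $a\in\ZZ/p$ and {\em length} $\ell\in\{1,2,\dots,\infty\}$. Pairs of length $0$ are ignored. For a finite multiset $G$ of segments, let $\eta_G(i,j)$ be the sum over $G$ of the right-hand sides of \eqref{count}. Thus
$$\eta_G(i,j)=\sum_{i<n\le j}d_G(n,j),$$
where $d_G(n,j)$ counts the segments with socle $n$ and length greater than $j-n$. The arrays $d_G(n,j)$, $n\le j$, are exactly the nonnegative integer arrays that are non-increasing in $j$ and invariant under $(n,j)\mapsto(n+p,j+p)$.

For $E=\emptyset$, the next lemma is a version of the theorem of Haines and Ng\^o \cite{hn} that admissible and permissible alcoves coincide for ${\rm GL}_n$. Sorting by length is adapted from their argument.

\begin{lemma}\label{tube_lem}
Let $E$ be a multiset of finite segments, in which the lengths of those with socle $a$ form the partition $\alpha^a$. Let $\sigma$ be a partition and $w_k:=\sum_t\min\{\sigma_t,k\}$. Suppose that a multiset $G$ satisfies
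\begin{equation}\label{star}
\eta_G(i-kp,j)\ge\eta_E(i,j)+w_k\qquad\text{for all }i\le j,\ k\ge0.
\end{equation}
Then there is a distribution $\sigma=\bigcup_a\sigma^a$ such that the multiset $X$ of the segments $(a,\alpha^a_t+p\sigma^a_t)$ satisfies $\eta_X\le\eta_G$.
\end{lemma}
\begin{proof}
We use induction on the largest length in $E$.

Let $E=\emptyset$. List $G$ as $(a_1,\ell_1),\dots,(a_q,\ell_q)$, with $\ell_1\ge\dots\ge\ell_q$. Since $w_1\le\eta_G(j-p,j)\le q$, the partition $\sigma$ has at most $q$ parts. Let $X$ consist of the segments $(a_t,p\sigma_t)$.

Fix $i\le j$. Let $c_t$ and $\nu_t$ count the integers congruent to $a_t$ in $(i,j]$ and in $(j-\ell_t,j]$, respectively, and let $r$ be the number of indices with $\ell_t\ge j-i$. Then
$$\eta_G(i,j)=\sum_{t\le r}c_t+\sum_{t>r}\nu_t,\qquad
\eta_X(i,j)=\sum_t\min\{c_t,\sigma_t\}\le\sum_{t\le r}c_t+\sum_{t>r}\sigma_t.$$
For $k=\sigma_{r+1}$, condition \eqref{star} gives
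$$rk+\sum_{t>r}\sigma_t=w_k\le\eta_G(j-kp,j)=\sum_t\min\{k,\nu_t\}\le rk+\sum_{t>r}\nu_t.$$
Hence $\eta_X(i,j)\le\eta_G(i,j)$.

Now let $E\neq\emptyset$, and let $y_a$ be the number of its segments with socle $a$. By \eqref{star} with $k=0$ and $i=j-1$, the multiset $G$ has at least $y_a$ of them. Form $G^-$ by replacing, for every $a$, the $y_a$ longest segments $(a,\ell)$ of $G$ with $(a+1,\ell-1)$. In the count defining $\eta(i,j)$, this loses $y_j$ terms and gains $\min\{y_i,d_G(i,j)\}$. Therefore
\begin{equation}\label{minus}
\eta_{G^-}(i,j)+y_j=\min\{\eta_G(i,j)+y_i,\ \eta_G(i-1,j)\}.
\end{equation}
Form $E^-$ in the same way, so that every segment of $E$ is shortened. The same formula holds for $E^-$, and hence $(E^-,G^-)$ satisfies \eqref{star}.

By induction, some distribution $\sigma=\bigcup_a\kappa^a$ produces from $E^-$ a multiset $X'$ with $\eta_{X'}\le\eta_{G^-}$. The $y_a$ longest segments of $X'$ with socle $a+1$, allowing length $0$, are $(a+1,\alpha^a_t-1+p\kappa^{a+1}_t)$, $t\le y_a$. Replace them with $(a,\alpha^a_t+p\kappa^{a+1}_t)$, and call the result $X$. For $i<j$, this gains $y_j$ terms and loses $\min\{y_i,d_{X'}(i+1,j)\}$. So, by \eqref{minus},
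$$\eta_X(i,j)=y_j+\max\{\eta_{X'}(i,j)-y_i,\ \eta_{X'}(i+1,j)\}\le\eta_G(i,j).$$

The segments of $X$ with socle $a$ have lengths $\alpha^a_t+pm^a_t$, where the nonzero $m^a_t$ are, altogether, the parts of $\sigma$. It remains to make each list $m^a$ non-increasing. Such a segment contributes $\min\{c,\nu_t+m^a_t\}$ to $\eta_X(i,j)$, where $c$ and $\nu_t$ count the integers congruent to $a$ in $(i,j]$ and in $(j-\alpha^a_t,j]$. The $\nu_t$ are non-increasing and $u\mapsto\min\{c,u\}$ is concave. Hence sorting $m^a$ does not increase $\eta_X$.
\end{proof}

We can now find the limit of the orbits along a prescribed sequence of eigenvalues. Testing against blocks with confluent eigenvalues extends the use of block bidiagonal matrices in \cite{dd}, which is credited there to de Hoyos.

\begin{theorem}\label{limit_th}
Let $L,M$ be representations of $Q$ over $\FF$ with the same dimension vector, and let $\varphi_n\in\Phi_\FF(L)$ converge to $\psi\in\Psi_\FF(L)$. The following are equivalent.
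\begin{enumerate}[\rm(a)]
\item $M=\lim M_n$ for some $M_n\in\orb_\FF(\varphi_n(L))$.
\item $[X,L]\le[X,M]$ for every non-regular block $X$, and in every tube $\mu$, for all $i\le j$ and $k\ge0$,
\begin{equation}\label{ineq}
[U(i-kp,j),M]\ge[U(i,j),L_d]+k\rho(L)+\sum_t\min\{\sigma_t(\mu),k\}.
\end{equation}
If $\FF=\RR$, then in addition $(N,M)$ satisfies {\rm(P)} for one, equivalently every, $N\in\coal_\psi(L)$.
\item $M\in\corb_\FF(N)$ for some $N\in\coal_\psi(L)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We write $w_k$ for the last sum in \eqref{ineq}.

{\em Step 1: {\rm(a)} implies the inequalities in {\rm(b)}.} For a non-regular block $X$ we have $[X,M_n]=[X,L]$, and semicontinuity applies. If $\psi^{-1}(\mu)$ is empty, \eqref{ineq} follows in the same way from
$$[U(i-kp,j),M_n]\ge[U(i-kp,j),L_d]\ge[U(i,j),L_d]+k\rho(L).$$
Otherwise, $w_k$ is the sum of the $k$ largest entries of $\bigcup_{\psi(z)=\mu}W(z,L)$. So $w_k=\sum_z\sum_{t\le m_z}W_t(z,L)$ for some $m_z\ge0$, $z\in\psi^{-1}(\mu)$, with sum $k$. If $\mu$ is ordinary, the case $(i,j,k)$ follows from the case $(j,j,k+j-i)$, so we then assume $i=j$. By Lemma \ref{deform_lem}, $U(i-kp,j)$ is a limit of representations
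$$V_n\cong U(i,j)\oplus\bigoplus_zH_{\varphi_n(z)}[m_z].$$
The number $[V_n,M_n]$ is the right-hand side of \eqref{ineq}, and semicontinuity applies again.

{\em Step 2: the inequalities in {\rm(b)} imply that $N\le M$ for some $N\in\coal_\psi(L)$.} Fix a tube $\mu$. Let $E$ and $E'$ be the multisets of segments given by the blocks of $L_d$ and of $M$ in this tube. Put
$$f(i,j):=[U(i,j),M]-[U(i,j),I_L]=\sum_{i<n\le j}e(n,j),$$
where $e(n,j)=d_{E'}(n,j)+[S_n,I_M]-[S_n,I_L]$. The array $e$ is periodic and non-increasing in $j$, but it may have negative entries. Inequality \eqref{ineq} says that $f(i-kp,j)\ge\eta_E(i,j)+w_k$. In particular, $f\ge0$.

Let $g(i,j):=\min_{i'\le i}f(i',j)$. Since $\eta_E(i,j)$ is non-increasing in $i$, the function $g$ satisfies the same inequalities as $f$. Moreover, $g(j,j)=0$, and
$$g(n-1,j)-g(n,j)=\max\Big\{0,\ \min_{i'<n}\sum_{i'<t\le n}e(t,j)\Big\}$$
is nonnegative, periodic and non-increasing in $j$. Hence $g=\eta_G$ for some $G$ satisfying \eqref{star}.

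Lemma \ref{tube_lem} now gives $N_\mu$ as in Definition \ref{coal_def}, with $[U(i,j),N_\mu]\le f(i,j)$ for all $i\le j$. Doing this for all $\mu$, we obtain $N\in\coal_\psi(L)$ with $[X,N]\le[X,M]$ for every regular block $X$. For the other blocks, $[X,N]=[X,L]\le[X,M]$.

{\em Step 3: {\rm(b)} implies {\rm(c)}.} This follows from Step 2, together with Theorem \ref{orbit_th} if $\FF=\RR$.

{\em Step 4: {\rm(a)} implies {\rm(P)} if $\FF=\RR$.} Assume that $\rho(M)=\rho(L)$ and apply Lemma \ref{flag_lem}. By Steps 1 and 2, applied to $R_L$, we have $R\le F_2/F_1$ for some $R\in\coal_\psi(R_L)$. By Lemma \ref{defect_lem}(b), $\chi(F_2/F_1)=\chi(R)=\chi(N)$. So (P) holds with $Y=F_1/I_M$.

{\em Step 5: {\rm(c)} implies {\rm(a)}.} The representations whose distance to $\orb_\FF(\varphi_n(L))$ tends to zero form a closed union of orbits. So it suffices to treat $M=N$. Each part $\sigma_t(\mu)=\sum_{\psi(z)=\mu}s_t(z,L)$ is used in exactly one block $S_a[\ell+p\sigma_t(\mu)]$ of $N$. By Lemma \ref{deform_lem}, this block is a limit of copies of
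$$S_a[\ell]\oplus\bigoplus_{\psi(z)=\mu}H_{\varphi_n(z)}[s_t(z,L)].$$
Take the direct sum of these sequences and of the remaining blocks of $N$.

If $\FF=\RR$, the sequences for real $\mu$ can be taken real. For a nonreal pair $\mu,\bar\mu$, take the sequence for $\mu$ and regard its complex vector spaces as real ones. This gives real forms of its direct sum with the conjugate sequence.
\end{proof}

\begin{theorem}\label{main_th}{\rm(Inclusion between bundle closures).}
Let $L,M$ be representations of $Q$ over $\FF=\RR$ or $\CC$ with the same dimension vector. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\cbun_\FF(M)\subseteq\cbun_\FF(L)$.
\item $M\in\cbun_\FF(L)$.
\item $M\in\corb_\FF(N)$ for some $\psi\in\Psi_\FF(L)$ and $N\in\coal_\psi(L)$.
\item $N\le M$, and {\rm(P)} holds if $\FF=\RR$, for some $\psi\in\Psi_\FF(L)$ and $N\in\coal_\psi(L)$.
\item Condition {\rm(b)} of Theorem \ref{limit_th} holds for some $\psi\in\Psi_\FF(L)$.
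\end{enumerate}
\end{theorem}
\begin{proof}
The set $\Phi_\FF(L)$ is dense in the compact space $\Psi_\FF(L)$. So (ii)--(v) are equivalent, by Theorems \ref{orbit_th} and \ref{limit_th}. Clearly (i) implies (ii).

Assume (iv), and let $\varphi\in\Phi_\FF(M)$. Extend $\varphi$ to a permutation $\pi$ of $\overline\CC$ that fixes the exceptional points and, if $\FF=\RR$, commutes with conjugation. Then $\pi(N)\in\coal_{\pi\circ\psi}(L)$, and $\pi(N)\le\varphi(M)$ by Lemma \ref{order_lem}. Condition (P) is preserved as well. Hence $\varphi(M)\in\cbun_\FF(L)$, and (i) follows.
\end{proof}

For a pencil $L$, let $r(L)=(r_0,r_1,\dots)$ and $\ell(L)=(\ell_0,\ell_1,\dots)$, where $r_i$ and $\ell_i$ count the right and the left minimal indices that are at least $i$. Let $\varepsilon(L)$ be the sum of the right minimal indices.

\begin{theorem}\label{pencil_th}{\rm(Real matrix pencils).}
Let $L,M$ be real pencils of the same size, and let $h=\rank L-\rank M$. Then $\cbun_\RR(M)\subseteq\cbun_\RR(L)$ if and only if there is a map $\psi:\Lambda(L)\to\overline\CC$, commuting with conjugation, such that:
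\begin{enumerate}[\rm(i)]
\item $r(M)\prec r(L)+(h,h,\dots)$;
\item $\ell(M)\prec\ell(L)+(h,h,\dots)$;
\item $\bigcup_{\psi(z)=\mu}W(z,L)\prec W(\mu,M)+(h,h,\dots)$ for all $\mu\in\overline\CC$;
\item if $h=0$ and $\varepsilon(L)-\varepsilon(M)$ is odd, then $M$ has more eigenvalues in $\RR\cup\{\infty\}$ than $\psi_c(L)$, counted with algebraic multiplicity.
\end{enumerate}
The same conditions, with $\psi(z)=z$, characterize $\corb_\RR(M)\subseteq\corb_\RR(L)$.
\end{theorem}
\begin{proof}
Let $N=\psi_c(L)$. Conditions (i)--(iii) are the known criterion for $N\le M$ (see \cite{pokrzywa,dehoyos}, or \cite[\S2.3]{dd} for this form). Assume that they hold and that $h=0$. Then $\dim I_N-\dim I_M=a\delta$, with $a=\varepsilon(L)-\varepsilon(M)\ge0$. Also, $\chi(M)-\chi(N)$ is a conjugation-invariant multiset of at least $a$ points. Condition (P) asks for a conjugation-invariant submultiset of exactly $a$ points. One exists if and only if $a$ is even or the multiset has a real point, which is (iv). Now apply Theorems \ref{main_th} and \ref{orbit_th}.
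\end{proof}

\begin{remark}
Theorem \ref{limit_th} also allows arbitrary constraints on the eigenvalues. For every subset $Z\subseteq\Phi_\FF(L)$, with closure $\overline Z$ in $\Psi_\FF(L)$, it gives
$$\overline{\bigcup_{\varphi\in Z}\orb_\FF(\varphi(L))}=\bigcup_{\psi\in\overline Z}\ \bigcup_{N\in\coal_\psi(L)}\corb_\FF(N).$$
For instance, $Z$ may fix the order of the real eigenvalues, or confine the eigenvalues to a stability region. For a real pencil, letting $Z$ consist of the restrictions of the real M\"obius transformations yields the degenerations of real $2\times m\times n$ tensors.
\end{remark}

\section{Real bundles are open in their closure}\label{open_sec}

Dimension here means dimension as a semialgebraic set.

\begin{theorem}\label{open_th}
Let $L$ be a representation of $Q$ over $\FF$. Then $\cbun_\FF(L)$ is the union of $\bun_\FF(L)$ and finitely many bundles of strictly smaller dimension, and $\bun_\FF(L)$ is open in $\cbun_\FF(L)$.
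\end{theorem}
\begin{proof}
There are finitely many bundles of each dimension vector, and by Theorem \ref{main_th} the set $\cbun_\FF(L)$ is a union of some of them.

The members of $\bun_\FF(L)$ without the eigenvalue $\infty$ are the representations isomorphic to $L_d\oplus H(T)$, with $T$ in a semialgebraic set of matrices. Finitely many choices of the point $\infty$ cover the bundle. So the bundle is semialgebraic, by the Tarski--Seidenberg theorem.

A nonempty semialgebraic set $S$ satisfies $\dim(\overline S\setminus S)<\dim S=\dim\overline S$ \cite[\S2.8]{bcr}. Hence every other bundle $\bun'\subseteq\cbun_\FF(L)$ has smaller dimension. Its closure cannot contain $\bun_\FF(L)$, and so, by Theorem \ref{main_th}, it does not meet $\bun_\FF(L)$. Thus $\cbun_\FF(L)\setminus\bun_\FF(L)$ is the finite union of the closed sets $\overline{\bun'}$.
\end{proof}

\subsection{Oriented cycles and real matrices under similarity}\label{cycle_sec}

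A representation of an oriented cycle is a tuple of maps $A_i:\FF^{d_{i-1}}\to\FF^{d_i}$, $1\le i\le p$, where the first and last spaces are identified. Let $Q$ have vertices $0,\dots,p$, arrows $i-1\to i$, and one more arrow $\beta:0\to p$. The representations of $Q$ with $X_\beta$ invertible form an open set $\Omega$. They are the regular ones that avoid a certain real ordinary point, which we label $\infty$.

The map $X\mapsto(X_1,\dots,X_{p-1},X_\beta^{-1}X_p)$ is continuous on $\Omega$, has the continuous section $X_\beta=I$, and is a bijection on orbits. The bundles of the cycle correspond to the intersections of the bundles of $Q$ with $\Omega$. Hence Theorems \ref{orbit_th}, \ref{main_th} and \ref{open_th} hold for oriented cycles, with $\psi$ taking finite values. Condition (P) is now automatic, by Lemma \ref{defect_lem}(b).

The case $p=1$ concerns the real bundles of \cite{ddreal}.

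\begin{theorem}
Let $A_1,A_2\in\RR^{n\times n}$. Then $\cbun_\RR(A_2)\subseteq\cbun_\RR(A_1)$ if and only if there is a map $\psi:\Lambda(A_1)\to\CC$, commuting with conjugation, such that $\bigcup_{\psi(z)=\mu}W(z,A_1)\prec W(\mu,A_2)$ for all $\mu\in\CC$. Moreover, $\bun_\RR(A_1)$ is open in its closure.
\end{theorem}

\section{Conclusions and open questions}\label{conclusion_sec}

We have characterized the inclusion between real orbit closures (Theorem \ref{orbit_th}) and between real bundle closures (Theorem \ref{main_th}) for all tame quivers, and in particular for pencils (Theorem \ref{pencil_th}). We have also shown that real bundles are open in their closure (Theorem \ref{open_th}). Two extensions remain open.

\begin{itemize}
\item Condition (P) makes sense over any field. We have not determined whether it is the only obstruction over other local fields, nor what replaces it for tame problems that mix real, complex and quaternionic vector spaces.

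\item For tame quivers with relations, a bundle closure need not be a union of bundles. This is seen in an example of Carlson (see \cite[\S3.1]{riedtmann}). Over $\CC[x,y]/(x^2,y^2)$, let $G_\mu$ be the two-dimensional module on which $x\ne0$ and $y=\mu x$. In the free module of rank one, $y+\mu x$ generates a copy of $G_\mu$ with quotient $G_{-\mu}$. So the closure of its orbit, which has dimension $12$, contains every $G_\mu\oplus G_{-\mu}$. It cannot contain all $G_\mu\oplus G_\nu$ with $\mu\neq\nu$, since their orbits also fill a set of dimension $10+2=12$. It would be interesting to know which algebraic relations between eigenvalues can arise in this way.
\end{itemize}

\end{document}
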